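\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\ov}{\overline}
\newcommand{\x}{{\mathbf x}}
\newcommand{\ovx}{\ov{\mathbf x}}
\newcommand{\z}{{\mathbf z}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\wgt}{{\rm wgt}}
\newcommand{\nbar}{{\rm bar}}
\newcommand{\Proof}{\noindent{\bf Proof}: }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\title{Factorial characters of the classical Lie groups:\\
tableau formulae from a single branching identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamel and King defined factorial characters of the classical Lie groups as ratios of
determinants and showed that they are weighted sums over tableaux. We give a short proof
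of their theorem by induction on the rank, using only a telescoping sum and linearity of
the determinant. The branching identity for factorial Schur functions is applied twice to
an alternant with one additional factorial parameter. Antisymmetrising the result gives the
case $sp(2n)$, and a column expansion then gives $so(2n+1)$. Adding and subtracting two
specialisations of the additional parameter gives $o(2n)$ and the difference characters, and
hence $so(2n)$. No lattice paths, generating functions or rearrangements of tableaux are
involved. The flagged Jacobi-Trudi identities, on which the original proof rests, are not
needed; we derive them separately from one partial fraction expansion.
\end{abstract}

\section{Introduction}

Let $\x=(x_1,\ldots,x_n)$ and $\ba=(a_1,a_2,\ldots)$ be sequences of indeterminates, put
$\ov{x}_i=x_i^{-1}$, and let $\lambda=(\lambda_1,\ldots,\lambda_n)$ be a partition, with
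zero parts allowed. If $g$ is one of $gl(n)$, $sp(2n)$, $so(2n+1)$ and $o(2n)$, then Weyl's
formula gives the character $g_\lambda(\z)$ as a ratio of two determinants. Here $\z$ is
the list of eigenvalues $\x$, $(\x,\ovx)$, $(\x,\ovx,1)$ or $(\x,\ovx)$, respectively.
Replacing the powers in these determinants by factorial powers produces the factorial
character $g_\lambda(\z|\ba)$.

For $gl(n)$ this is the factorial Schur function, which originates with Biedenharn and
Louck~\cite{BL89} and whose general form is due to Macdonald~\cite{Mac92} and to Goulden
and Greene~\cite{GG94}. The other cases were introduced by Hamel and
King~\cite{HK16,HK17}; see also~\cite{FK18}. Their main
theorem~\cite[Theorem~13]{HK17} has the form
\begin{equation}\label{eqn-intro}
   g_\lambda(\z|\ba)=\sum_{T\in{\cal T}^{g}_\lambda}2^{\zeta(T)}
   \prod_{(i,j)\in F^\lambda}\wgt(T_{ij})\,,
\end{equation}
where the tableaux are those of the classical theory~\cite{Kin76,KElS83,Sun90,Pro94} and
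each entry carries a weight $x_k+a_m$, $\ov{x}_k+a_m$ or $1-a_m$.

Outside the case $gl(n)$, theirs is the only proof of (\ref{eqn-intro}) known to us. It
passes from generating functions to recurrence relations, then to flagged Jacobi-Trudi
identities and expansions of their entries, and finally, by the
Lindstr\"om-Gessel-Viennot theorem, to non-intersecting paths on four lattices. The hardest
case is $o(2n)$. There the determinant is split into $3^n$ determinants, whose paths give
tableaux in differently ordered alphabets. These are brought to standard order by a map that
preserves weights only on suitable sums of tableaux. Goltsblat~\cite{Gol23} has since
obtained further determinantal identities for factorial characters, but does not treat
tableaux.

Here we prove (\ref{eqn-intro}) directly from the defining determinants by removing the
largest letters from a tableau. For ordinary characters, deriving branching rules from
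Weyl's formula is a classical method; see \v{Z}elobenko~\cite{Zhe73}, Proctor~\cite{Pro94}
and, more recently, Rajan and Shrivastava~\cite{RS23}. Our starting point,
Lemma~\ref{lem-one}, is the known $gl(n)$ rule, with the usual proof by column subtraction.
What we add is that this one rule contains the others. We apply it twice to an alternant in
the $n+1$ variables $x_1,\ldots,x_n,\ov{x}_n$, with a free parameter $b$ placed in front of
$\ba$. The symplectic rule follows at once, and the even orthogonal rules follow on
combining the values $b=-\ov{x}_n$ and $b=-x_n$.

Three further devices are borrowed. Padding $\ba$ with initial zeros comes
from~\cite{HK17}. The collapse of a factorial alternant when a variable cancels the first
parameter is the standard stability argument, as in Okounkov and
Olshanski~\cite[Proposition~1.3]{OO96}. Our passage from $sp(2n)$ to $so(2n+1)$ is a
factorial form of Sundaram's sum over vertical strips~\cite{Sun90}; for $\ba=(0,0,\ldots)$
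the column expansion that we use appears in Bisi and Zygouras~\cite[Section~3]{BZ19}.

The characters are defined in Section~\ref{sec-char} and the branching rules are proved in
Section~\ref{sec-lemmas}. From these, (\ref{eqn-intro}) is read off as
Theorem~\ref{thm-main} in Section~\ref{sec-tab}. The two sections that follow cover the
remaining theorems of~\cite{HK17}: Section~\ref{sec-so} deals with $so(2n)$, and
Section~\ref{sec-JT} with the flagged Jacobi-Trudi identities. Some remarks are collected in
Section~\ref{sec-remarks}. None of the proofs relies on a result from the papers cited.

\section{Factorial characters and their numerators}\label{sec-char}

The factorial powers are $(z|\ba)^m=(z+a_1)(z+a_2)\cdots(z+a_m)$, with $(z|\ba)^0=1$. We
write $b,\ba$ for the sequence $(b,a_1,a_2,\ldots)$, so that
\[
   (z|b,\ba)^{m+1}=(z+b)\,(z|\ba)^m\,.
\]
Determinants are specified by their $(i,j)$ entry. Put $l_j=\lambda_j+n-j$ and consider the
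$n\times n$ determinants
\begin{align*}
 A_\lambda(\x|\ba)&=\big|\,(x_i|\ba)^{l_j}\,\big|\,;\\
 B_\lambda(\x|\ba)&=\big|\,x_i^{1/2}(x_i|\ba)^{l_j}
                     -\ov{x}_i^{1/2}(\ov{x}_i|\ba)^{l_j}\,\big|\,;\\
 C_\lambda(\x|\ba;b)&=\big|\,(x_i+b)(x_i|\ba)^{l_j}
                     -(\ov{x}_i+b)(\ov{x}_i|\ba)^{l_j}\,\big|\,;\\
 D^\pm_\lambda(\x|\ba)&=\big|\,(x_i|\ba)^{l_j}\pm(\ov{x}_i|\ba)^{l_j}\,\big|\,.
\end{align*}
Let $\eta_\lambda=\frac12$ if the last part of $\lambda$ is zero, and $\eta_\lambda=1$
otherwise. For $n=0$ each determinant is $1$, and so is $\eta_\lambda$.

\begin{Definition}[\cite{HK17}]\label{def-char}
With the subscript $0$ denoting $\lambda=(0,\ldots,0)$, the factorial characters of rank
$n\geq1$ are
\begin{align*}
 gl_\lambda(\x|\ba)&=\frac{A_\lambda(\x|\ba)}{A_0(\x|\ba)}\,;&
 sp_\lambda(\x,\ovx|\ba)&=\frac{C_\lambda(\x|\ba;0)}{C_0(\x|\ba;0)}\,;\\
 so_\lambda(\x,\ovx,1|\ba)&=\frac{B_\lambda(\x|\ba)}{B_0(\x|\ba)}\,;&
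 o_\lambda(\x,\ovx|\ba)&=\frac{\eta_\lambda D^+_\lambda(\x|\ba)}{\frac12D^+_0(\x|\ba)}\,.
\end{align*}
\end{Definition}

The identities that we prove for these determinants are polynomial in $b$ and the $a_m$, so
these parameters may be specialised freely. We use the abbreviations
\[
 \x'=(x_1,\ldots,x_{n-1}),\qquad u_i=x_i+\ov{x}_i,\qquad
 U=\prod_{i<n}(u_i-u_n),\qquad \Delta(\bu)=\prod_{1\leq i<j\leq n}(u_i-u_j),
\]
with $\Delta(\x)$ defined likewise. The link between $gl(n)$ and the other cases is the
identity
\begin{equation}\label{eqn-link}
   (x_i-x_n)(x_i-\ov{x}_n)=x_i\,(u_i-u_n)\,.
\end{equation}

Finally, let $\sigma_i$ be the substitution $x_i\mapsto\ov{x}_i$, and let
$P^\pm=\prod_{i<n}(1\pm\sigma_i)$. These two operators commute with multiplication by $U$.
If each $x_i$ with $i<n$ occurs only in row $i$ of a determinant, then $P^\pm$ acts on that
determinant by replacing each entry $f(x_i)$ of these rows by $f(x_i)\pm f(\ov{x}_i)$.

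\section{Preliminary lemmas and branching rules}\label{sec-lemmas}

Let $F^\lambda=\{(i,j)\,|\,1\leq i\leq n,\ 1\leq j\leq\lambda_i\}$ be the Young diagram of
$\lambda$, in matrix coordinates. For $F^\mu\subseteq F^\lambda$ let
$F^{\lambda/\mu}=F^\lambda\setminus F^\mu$. A filling of a set of boxes from an ordered
alphabet is \emph{semistandard} if it increases weakly along rows and strictly down columns.
Throughout, $\mu=(\mu_1,\ldots,\mu_{n-1})$ is a partition with one part fewer than
$\lambda$, and $m_j=\mu_j+n-1-j$. We write $\mu\prec\lambda$ if
$\lambda_{j+1}\leq\mu_j\leq\lambda_j$ for all $j<n$. This says that
$F^\mu\subseteq F^\lambda$ and that $F^{\lambda/\mu}$ has at most one box in each column.

\begin{Lemma}\label{lem-one}
For $n\geq1$,
\begin{equation}\label{eqn-one}
 A_\lambda(\x',y|\ba)=\prod_{i<n}(x_i-y)\ \sum_{\mu\prec\lambda}A_\mu(\x'|\ba)
 \prod_{(i,j)\in F^{\lambda/\mu}}(y+a_{n+j-i})\,.
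\end{equation}
\end{Lemma}

\Proof
Let $f_m(z)=(z|\ba)^m/(y|\ba)^m$, so that
$f_{m+1}(z)-f_m(z)=(z-y)(z|\ba)^m/(y|\ba)^{m+1}$. Extract $(y|\ba)^{l_j}$ from column $j$
of $A_\lambda(\x',y|\ba)$ for each $j$, and then subtract column $j+1$ from column $j$ for
$j=1,\ldots,n-1$ in turn. The last row becomes $(0,\ldots,0,1)$, leaving a determinant of
order $n-1$ with entries
\[
  f_{l_j}(x_i)-f_{l_{j+1}}(x_i)
  =(x_i-y)\sum_{l_{j+1}\leq m_j<l_j}\frac{(x_i|\ba)^{m_j}}{(y|\ba)^{m_j+1}}\,.
\]
The range of summation is $\lambda_{j+1}\leq\mu_j\leq\lambda_j$. Extract $x_i-y$ from each
row and expand by linearity in the columns. The coefficient of $A_\mu(\x'|\ba)$ is then
\[
  (y|\ba)^{l_n}\prod_{i<n}\frac{(y|\ba)^{l_i}}{(y|\ba)^{m_i+1}}
  =\prod_{(i,j)\in F^{\lambda/\mu}}(y+a_{n+j-i})\,,
\]
as is seen by comparing the two sides row by row.
\qed

We now remove two letters at a time. In a semistandard filling of $F^{\lambda/\mu}$ with the
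letters $n<\ov{n}$, give an entry at $(i,j)$ the weight
\begin{equation}\label{eqn-skewwgt}
  x_n+a_{n-1+j-i}\ \hbox{ if it is $n$},\qquad
  \ov{x}_n+a_{n+j-i}\ \hbox{ if it is $\ov{n}$},\qquad\hbox{where $a_0=b$}.
\end{equation}
The weight of a filling is the product of the weights of its entries. Let
$W_{\lambda/\mu}(b)$ be the total weight of all such fillings. From now on, $\sum_\mu$ runs
over those $\mu$ for which at least one such filling exists.

\begin{Lemma}\label{lem-two}
Let $E(b)$ be the determinant of order $n+1$ whose rows are
\[
   \big(\,(z+b)(z|\ba)^{l_1},\ \ldots,\ (z+b)(z|\ba)^{l_n},\ 1\,\big)
   \qquad\hbox{for}\quad z=x_1,\ldots,x_n,\ov{x}_n\,.
\]
Then
\begin{align}
 E(b)&=(x_n-\ov{x}_n)\prod_{i<n}(x_i-x_n)(x_i-\ov{x}_n)\
        \sum_\mu W_{\lambda/\mu}(b)\,A_\mu(\x'|b,\ba)\,;\label{eqn-two}\\
 C_\lambda(\x|\ba;b)&=(x_n-\ov{x}_n)\,U\
        \sum_\mu W_{\lambda/\mu}(b)\,C_\mu(\x'|b,\ba;0)\,.\label{eqn-C}
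\end{align}
\end{Lemma}

\Proof
We have $E(b)=A_{(\lambda,0)}(\x',x_n,\ov{x}_n|b,\ba)$. Apply Lemma~\ref{lem-one} with
$y=\ov{x}_n$, and then with $y=x_n$. This gives a sum over chains
$\mu\prec\nu\prec(\lambda,0)$. Placing $n$ in $F^{\nu/\mu}$ and $\ov{n}$ in
$F^{\lambda/\nu}$ identifies these chains with the fillings above. Since the $r$th term of
the sequence $b,\ba$ is $a_{r-1}$, the weights are those of (\ref{eqn-skewwgt}). This proves
(\ref{eqn-two}).

Now apply $P^-$ to (\ref{eqn-two}). On the left the last column becomes
$(0,\ldots,0,1,1)$. Subtracting row $n+1$ from row $n$ and expanding down this column gives
$C_\lambda(\x|\ba;b)$. On the right, the product over $i$ equals $Ux_1\cdots x_{n-1}$ by
(\ref{eqn-link}), and $P^-$ sends $x_1\cdots x_{n-1}A_\mu(\x'|b,\ba)$ to
$C_\mu(\x'|b,\ba;0)$.
\qed

For the even orthogonal case we need to know how $W_{\lambda/\mu}(b)$ depends on $b$. Let
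\[
   c=\min(\lambda_n,\mu_{n-1}),\qquad\hbox{with $c=\lambda_1$ if $n=1$},
\]
and call the boxes $(n,1),\ldots,(n,c)$ the \emph{foot} of $F^{\lambda/\mu}$. No box of
$F^{\lambda/\mu}$ lies above or below the foot. Every other box of row $n$ lies under a box
of $F^{\lambda/\mu}$, and so must contain $\ov{n}$ with $n$ above it. The foot is therefore
filled independently of the remaining boxes. Moreover, $b$ occurs only in the weight of an
entry $n$ at $(n,1)$, and such an entry is in the foot. Hence
\[
   W_{\lambda/\mu}(b)=K_{\lambda/\mu}\,R_c(b)\,,
\]
where $R_c(b)$ is the total weight of the fillings of the foot, and $K_{\lambda/\mu}$, the
total weight of the fillings of the remaining boxes, is independent of $b$. The weights in
the foot are those of a one-row diagram of rank one in the variable $x_n$. The rank one case
of (\ref{eqn-two}) thus gives
\[
   (x_n-\ov{x}_n)R_c(b)=(x_n+b)(x_n|\ba)^c-(\ov{x}_n+b)(\ov{x}_n|\ba)^c\,.
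\]
In particular, writing $\ov{w}=w^{-1}$,
\begin{equation}\label{eqn-foot}
   W_{\lambda/\mu}(-\ov{w})=K_{\lambda/\mu}\,(w|\ba)^c
   \qquad\hbox{for both $w=x_n$ and $w=\ov{x}_n$}\,.
\end{equation}

\begin{Lemma}\label{lem-D}
For $n\geq1$,
\begin{equation}\label{eqn-D}
  D^\pm_\lambda(\x|\ba)=U\ \sum_\mu K_{\lambda/\mu}\,
  \big((x_n|\ba)^c\pm(\ov{x}_n|\ba)^c\big)\ \eta_\mu D^\pm_\mu(\x'|0,\ba)\,.
\end{equation}
\end{Lemma}

\Proof
Let $w$ be $x_n$ or $\ov{x}_n$. In $E(-\ov{w})$ the row with $z=\ov{w}$ is
$(0,\ldots,0,1)$, and expanding along it gives, in both cases,
\[
   E(-\ov{w})=(x_n-\ov{x}_n)\prod_{i<n}(x_i-\ov{w})\ A_\lambda(\x',w|\ba)\,.
\]
Comparing this with (\ref{eqn-two}) and using (\ref{eqn-foot}), we find
\[
   A_\lambda(\x',w|\ba)=\sum_\mu K_{\lambda/\mu}\,(w|\ba)^c\,G_\mu(w)\,,
   \qquad G_\mu(w)=\big|\,(x_i-w)\,(x_i|{-\ov{w}},\ba)^{m_j}\,\big|\,,
\]
where $G_\mu(w)$ has order $n-1$. Since
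$D^\pm_\lambda(\x|\ba)=P^\pm\big(A_\lambda(\x',x_n|\ba)\pm A_\lambda(\x',\ov{x}_n|\ba)\big)$,
it is enough to show, for each $\mu$, that
\begin{multline}\label{eqn-term}
  P^\pm\big((x_n|\ba)^c\,G_\mu(x_n)\pm(\ov{x}_n|\ba)^c\,G_\mu(\ov{x}_n)\big)\\
  =U\,\big((x_n|\ba)^c\pm(\ov{x}_n|\ba)^c\big)\ \eta_\mu D^\pm_\mu(\x'|0,\ba)\,.
\end{multline}

If $m_j>0$, then by (\ref{eqn-link}) the $(i,j)$ entry of $G_\mu(w)$ is
$(u_i-u_n)(x_i|0,\ba)^{m_j}$, for either value of $w$. When $\mu$ has no zero part this
applies to every column, so $P^\pm G_\mu(w)=UD^\pm_\mu(\x'|0,\ba)$ and (\ref{eqn-term})
follows.

Otherwise $\mu_{n-1}=0$, so that $c=0$ and $\eta_\mu=\frac12$. Only the last column of
$G_\mu(w)$ is exceptional, and its entries are $x_i-w$. Thus
$G_\mu(x_n)\pm G_\mu(\ov{x}_n)$ is a single determinant, whose last column has entries
$2x_i-u_n$ for the upper sign and $\ov{x}_n-x_n$ for the lower. Under $P^\pm$ these become
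$2(u_i-u_n)$ and $0$. Both sides of (\ref{eqn-term}) therefore equal $UD^+_\mu(\x'|0,\ba)$
for the upper sign, and both vanish for the lower.
\qed

\section{Tableau formulae for factorial characters}\label{sec-tab}

\begin{Definition}\label{def-tab}
The following are sets of fillings $T=(T_{ij})$ of $F^\lambda$.
\begin{itemize}
\item Case $gl(n)$: ${\cal T}^{gl}_\lambda$ consists of the semistandard fillings from
$1<2<\cdots<n$.
\item Case $sp(2n)$: ${\cal T}^{sp}_\lambda$ consists of the semistandard fillings from
$1<\ov1<\cdots<n<\ov{n}$ in which, for each $k$, the letters $k$ and $\ov{k}$ are confined
to the first $k$ rows.
\item Case $so(2n+1)$: ${\cal T}^{oo}_\lambda$ consists of the fillings from
$1<\ov1<\cdots<n<\ov{n}<0$ that have at most one $0$ in each row, and whose other entries
form a member of ${\cal T}^{sp}_\kappa$ for some partition
$\kappa=(\kappa_1,\ldots,\kappa_n)$.
\item Case $o(2n)$: ${\cal T}^{eo}_\lambda$ consists of those $T\in{\cal T}^{sp}_\lambda$
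that satisfy, for each $k$, the following covering condition: if row $k$ contains a $k$,
then every $\ov{k}$ in that row has a $k$ directly above it.
\end{itemize}
For $T\in{\cal T}^{eo}_\lambda$ let $\zeta(T)$ be the number of $k\geq2$ with $T_{k-1,1}=k$
and $T_{k1}=\ov{k}$. In the other three cases let $\zeta(T)=0$.
\end{Definition}

\begin{Theorem}[Hamel and King]\label{thm-main}
Set $a_m=0$ for $m\leq0$. In each of the four cases,
\begin{equation}\label{eqn-main}
   g_\lambda(\z|\ba)=\sum_{T\in{\cal T}^{g}_\lambda}2^{\zeta(T)}\,\wgt(T)\,,
   \qquad \wgt(T)=\prod_{(i,j)\in F^\lambda}\wgt(T_{ij})\,,
\end{equation}
where the weights are as follows:
\begin{equation}\label{eqn-table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|l|l|}
\hline
g_\lambda(\z|\ba)&{\cal T}^g_\lambda&T_{ij}&\wgt(T_{ij})\\
\hline
gl_\lambda(\x|\ba)&{\cal T}^{gl}_\lambda&k&x_k+a_{k+j-i}\\
\hline
sp_\lambda(\x,\ovx|\ba)&{\cal T}^{sp}_\lambda&k&x_k+a_{2k-1-n+j-i}\\
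 &&\ov{k}&\ov{x}_k+a_{2k-n+j-i}\\
\hline
so_\lambda(\x,\ovx,1|\ba)&{\cal T}^{oo}_\lambda&k&x_k+a_{2k-n+j-i}\\
 &&\ov{k}&\ov{x}_k+a_{2k+1-n+j-i}\\
 &&0&1-a_{n+1+j-i}\\
\hline
o_\lambda(\x,\ovx|\ba)&{\cal T}^{eo}_\lambda&k&x_k+a_{2k-1-n+j-i+\delta_{ik}}\\
 &&\ov{k}&\ov{x}_k+a_{2k-n+j-i}\\
\hline
\end{array}
\end{equation}
\end{Theorem}

\Proof
Let $S^g_\lambda(\x|\ba)$ denote the sum in (\ref{eqn-main}). Let
$S^{sp}_\lambda(\x|\ba;b)$ denote the symplectic sum with $a_0=b$ and $a_m=0$ for $m<0$. We
shall prove that
\begin{align}
 A_\lambda(\x|\ba)&=\Delta(\x)\ S^{gl}_\lambda(\x|\ba)\,;\label{eqn-numA}\\
 C_\lambda(\x|\ba;b)&=\Delta(\bu)\prod_{i=1}^n(x_i-\ov{x}_i)\
      S^{sp}_\lambda(\x|\ba;b)\,;\label{eqn-numC}\\
 B_\lambda(\x|\ba)&=\Delta(\bu)\prod_{i=1}^n(x_i^{1/2}-\ov{x}_i^{1/2})\
      S^{oo}_\lambda(\x|\ba)\,;\label{eqn-numB}\\
 \eta_\lambda D^+_\lambda(\x|\ba)&=\Delta(\bu)\ S^{eo}_\lambda(\x|\ba)\,.\label{eqn-numD}
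\end{align}
Since $S^g_0=1$, the theorem follows on dividing each identity by its case $\lambda=0$. All
four identities are trivial for $n=0$.

\medskip\noindent{\bf Case $gl(n)$}.
Deleting the entries $n$ from $T\in{\cal T}^{gl}_\lambda$ leaves an arbitrary tableau of
rank $n-1$ and of some shape $\mu\prec\lambda$. So (\ref{eqn-numA}) follows by induction
from Lemma~\ref{lem-one} with $y=x_n$.

\medskip\noindent{\bf Case $sp(2n)$}.
Row $n$ of $T\in{\cal T}^{sp}_\lambda$ contains only the letters $n$ and $\ov{n}$. Thus $T$
consists of an arbitrary symplectic tableau of rank $n-1$ and some shape $\mu$, together
with an arbitrary semistandard filling of $F^{\lambda/\mu}$ by $n$ and $\ov{n}$. The latter
is weighted as in (\ref{eqn-skewwgt}). The weights of the smaller letters are unchanged if
$n$ is replaced by $n-1$ and, at the same time, each $a_m$ by $a_{m-1}$. Hence
\[
  S^{sp}_\lambda(\x|\ba;b)=\sum_\mu W_{\lambda/\mu}(b)\,S^{sp}_\mu(\x'|b,\ba;0)\,,
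\]
and (\ref{eqn-numC}) follows by induction from (\ref{eqn-C}).

\medskip\noindent{\bf Case $so(2n+1)$}.
Multiply row $i$ of $B_\lambda(\x|\ba)$ by $x_i^{1/2}+\ov{x}_i^{1/2}$. Its entries become
$(x_i+1)(x_i|\ba)^{l_j}-(\ov{x}_i+1)(\ov{x}_i|\ba)^{l_j}$. Splitting each column by means of
\[
   (z+1)(z|\ba)^l=(z|\ba)^{l+1}+(1-a_{l+1})(z|\ba)^l
\]
gives
\begin{multline*}
 \prod_{i=1}^n(x_i^{1/2}+\ov{x}_i^{1/2})\ B_\lambda(\x|\ba)\\
 =\sum_\kappa\ \big|\,(x_i|\ba)^{\kappa_j+n-j+1}-(\ov{x}_i|\ba)^{\kappa_j+n-j+1}\,\big|
   \prod_{r:\,\kappa_r<\lambda_r}(1-a_{l_r+1})\,,
\end{multline*}
where each $\kappa_j$ is $\lambda_j$ or $\lambda_j-1$. If $\kappa$ is not a partition, then
the determinant vanishes: either $\kappa_{j+1}=\kappa_j+1$ for some $j$ and two columns
agree, or $\kappa_n=-1$ and the last column is zero. If $\kappa$ is a partition, then the
determinant is $C_\kappa(\x|(a_2,a_3,\ldots);a_1)$. This is evaluated by (\ref{eqn-numC}),
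with every subscript in the symplectic weights raised by one, and the resulting weights are
the odd orthogonal weights of $k$ and $\ov{k}$. Finally, $1-a_{l_r+1}$ is the weight of an
entry $0$ at $(r,\lambda_r)$. This proves (\ref{eqn-numB}).

\medskip\noindent{\bf Case $o(2n)$}.
Decompose $T\in{\cal T}^{eo}_\lambda$ as in the symplectic case. For $k<n$, the covering
condition and the contribution to $\zeta(T)$ concern only the tableau of shape $\mu$. In row
$n$, every $n$ lies in the foot, and an $\ov{n}$ has an $n$ above it exactly when it lies
outside the foot. So the covering condition for $k=n$ says that the foot does not contain
both letters. Outside the foot the weights in $F^{\lambda/\mu}$ are those of
(\ref{eqn-skewwgt}), and these boxes contribute $K_{\lambda/\mu}$. There are three
possibilities.
\begin{itemize}
\item If $c>0$, the foot has two permitted fillings, of weights $(x_n|\ba)^c$ and
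$(\ov{x}_n|\ba)^c$, and $k=n$ does not contribute to $\zeta(T)$.
\item If $c=0$ and $\lambda_n>0$, the foot is empty, $T_{n-1,1}=n$ and $T_{n1}=\ov{n}$. This
gives a factor $2$.
\item If $\lambda_n=0$, the foot is empty and $k=n$ does not contribute to $\zeta(T)$. This
gives a factor $1$.
\end{itemize}
In every case the factor is $\eta_\lambda\big((x_n|\ba)^c+(\ov{x}_n|\ba)^c\big)$. Hence
\[
  S^{eo}_\lambda(\x|\ba)=\eta_\lambda\sum_\mu K_{\lambda/\mu}\,
  \big((x_n|\ba)^c+(\ov{x}_n|\ba)^c\big)\,S^{eo}_\mu(\x'|0,\ba)\,,
\]
and (\ref{eqn-numD}) follows by induction from Lemma~\ref{lem-D} with the upper sign.
\qed

\section{Difference characters and the case of $SO(2n,\C)$}\label{sec-so}

If $\lambda_n=0$, the factorial character $so_\lambda(\x,\ovx|\ba)$ of $SO(2n,\C)$ is
$o_\lambda(\x,\ovx|\ba)$, and Theorem~\ref{thm-main} applies. For $\lambda_n>0$ there are
two highest weights $\lambda_\pm=(\lambda_1,\ldots,\lambda_{n-1},\pm\lambda_n)$ to consider.

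\begin{Definition}[\cite{HK17}]
The factorial difference character is
\[
  o'_\lambda(\x,\ovx|\ba)=\frac{D^-_\lambda(\x|\ba)}{\frac12D^+_0(\x|\ba)}\,,
\]
and for $\lambda_n>0$ one sets
$so_{\lambda_\pm}(\x,\ovx|\ba)=\frac12\big(o_\lambda(\x,\ovx|\ba)\pm
o'_\lambda(\x,\ovx|\ba)\big)$.
\end{Definition}

The next result comprises Theorems~16 and~17 of~\cite{HK17}.\footnote{The statements there
have $+n-j-i$ for $-n+j-i$ in the subscripts, and $\delta_{\zeta(T),1}$ for
$\delta_{\zeta(T),0}$. These are misprints: the accompanying proofs and example use the form
given here.}

\begin{Theorem}[Hamel and King]\label{thm-so}
Let $\lambda_n>0$. Let ${\cal T}^{eod}_\lambda$ consist of those
$T\in{\cal T}^{eo}_\lambda$ with $T_{k1}\in\{k,\ov{k}\}$ for all $k$, and let $\nbar(T)$
count the barred letters in the first column of $T$. With the $o(2n)$ weights of
(\ref{eqn-table}),
\begin{align}
 o'_\lambda(\x,\ovx|\ba)&=\sum_{T\in{\cal T}^{eod}_\lambda}(-1)^{\nbar(T)}\,\wgt(T)\,;
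   \label{eqn-diff}\\
 so_{\lambda_\pm}(\x,\ovx|\ba)
  &=\sum_{\substack{T\in{\cal T}^{eo}_\lambda\\ \zeta(T)>0}}2^{\zeta(T)-1}\,\wgt(T)
   +\sum_{\substack{T\in{\cal T}^{eo}_\lambda\\ \zeta(T)=0}}
      \frac{1\pm(-1)^{\nbar(T)}}{2}\,\wgt(T)\,.\label{eqn-sopm}
\end{align}
\end{Theorem}

\Proof
Let $S^{eod}_\lambda(\x|\ba)$ be the sum in (\ref{eqn-diff}), and decompose $T$ as in the
case $o(2n)$. Then $T\in{\cal T}^{eod}_\lambda$ exactly when $c>0$ and the tableau of shape
$\mu$ lies in ${\cal T}^{eod}_\mu$. The filling of the foot by $\ov{n}$ now carries a minus
sign, so
\[
  S^{eod}_\lambda(\x|\ba)=\sum_{\mu:\,c>0}K_{\lambda/\mu}\,
  \big((x_n|\ba)^c-(\ov{x}_n|\ba)^c\big)\,S^{eod}_\mu(\x'|0,\ba)\,.
\]
In Lemma~\ref{lem-D} with the lower sign, the terms with $c=0$ vanish, and in the others
$\mu$ has no zero part. By induction
$D^-_\lambda(\x|\ba)=\Delta(\bu)S^{eod}_\lambda(\x|\ba)$. Since
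$\frac12D^+_0(\x|\ba)=\Delta(\bu)$ by (\ref{eqn-numD}), this proves (\ref{eqn-diff}).

To deduce (\ref{eqn-sopm}) from (\ref{eqn-main}) and (\ref{eqn-diff}), we check that
$T\in{\cal T}^{eo}_\lambda$ lies in ${\cal T}^{eod}_\lambda$ if and only if $\zeta(T)=0$.
Clearly $\zeta$ vanishes on ${\cal T}^{eod}_\lambda$. For any other $T$, take the largest
$k$ with $T_{k1}\notin\{k,\ov{k}\}$. Then $k<n$ and
$k+1\leq T_{k1}<T_{k+1,1}\leq\ov{k+1}$, so $\zeta(T)>0$.
\qed

As an example, take $n=2$ and $\lambda=(2,2)$, and put $d_r=(x_2+a_r)(\ov{x}_2+a_r)$. The
shapes $\mu=(2),(1),(0)$ have $c=2,1,0$ and $K_{\lambda/\mu}=1,\ d_2,\ d_1d_2$,
respectively. Averaging the two cases of (\ref{eqn-D}) and dividing by $u_1-u_2$ gives
\begin{align*}
 so_{(2,2)_+}(\x,\ovx|\ba)
  ={}&x_1(x_1+a_1)\,(x_2|\ba)^2+\ov{x}_1(\ov{x}_1+a_1)\,(\ov{x}_2|\ba)^2\\
    &+\big(x_1(x_2+a_1)+\ov{x}_1(\ov{x}_2+a_1)\big)\,d_2+d_1d_2\,.
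\end{align*}
These are the five terms obtained from lattice paths in~\cite[Section~6]{HK17}.

\section{The flagged Jacobi-Trudi identities}\label{sec-JT}

These identities have played no part so far, and we include a proof for completeness. It
replaces the repeated row subtractions of~\cite{HK17} by one matrix product, in the manner
of~\cite[Section~I.3]{Mac95}. According to~\cite{HK17}, the identities were also obtained by
Okada. Goltsblat~\cite{Gol23} notes that, when written in terms of one-part characters, they
follow from work of Nakagawa, Noumi, Shirakawa and Yamada.

\begin{Definition}[\cite{HK17}]
Let $q_k=1-tx_k$ for $g=gl$, and let $q_k=(1-tx_k)(1-t\ov{x}_k)$ for $g=sp,oo,eo,eod$. In
these five cases let $\phi_i=1$, $1$, $1+t$, $1-t^2$ and $t(x_i-\ov{x}_i)$, respectively.
Let $\z^{(i)}$ be obtained from $\z$ by omitting $x_k$ and $\ov{x}_k$ for $k<i$. With
$[t^m]$ denoting the coefficient of $t^m$, put
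\[
   h^g_m(\z^{(i)}|\ba)=[t^m]\ \frac{\phi_i}{q_iq_{i+1}\cdots q_n}
   \prod_{r=1}^{m+n-i}(1+ta_r)\,,
\]
except that $h^{eo}_m(\z^{(n)}|\ba)=(x_n|\ba)^m+(\ov{x}_n|\ba)^m-\delta_{m0}$ for $m\geq0$.
\end{Definition}

\begin{Theorem}[Hamel and King]\label{thm-JT}
For the four characters of Definition~\ref{def-char}, and for $o'_\lambda$ with $g=eod$,
\[
   g_\lambda(\z|\ba)=\big|\,h^g_{\lambda_j-j+i}(\z^{(i)}|\ba)\,\big|\,.
\]
\end{Theorem}

\Proof
For a power series $F$ in $t$ let $L_l(F)=[t^l]\,F\prod_{r=1}^l(1+ta_r)$, so that
$L_l\big(1/(1-tz)\big)=(z|\ba)^l$. Write $q_k=t(s-v_k)$, where $(s,v_k)=(t^{-1},x_k)$ for
$gl$ and $(s,v_k)=(t+t^{-1},u_k)$ otherwise. Partial fractions in $s$ give
\begin{equation}\label{eqn-pf}
  \frac{t^{n-i}}{q_i\cdots q_n}=\sum_{k=i}^n\frac{M_{ik}}{q_k}\,,\qquad
  M_{ik}=\prod_{i\leq r\leq n,\ r\neq k}\frac1{v_k-v_r}\,.
\end{equation}
The triangular matrix $M$ has determinant $1/\Delta(v_1,\ldots,v_n)$, and
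\[
  h^g_{\lambda_j-j+i}(\z^{(i)}|\ba)
  =L_{l_j}\Big(\frac{\phi_i\,t^{n-i}}{q_i\cdots q_n}\Big)
  =\sum_{k=i}^nM_{ik}\,L_{l_j}(\phi_i/q_k)\,.
\]
In the case $eod$, extract $x_i-\ov{x}_i$ from row $i$. In every case the matrix is then $M$
times the matrix with $(k,j)$ entry $L_{l_j}(\phi/q_k)$, where $\phi=1$, $1$, $1+t$,
$1-t^2$ or $t$, respectively. For $gl$ this entry is $(x_k|\ba)^{l_j}$. In the other cases,
splitting $\phi/q_k$ into partial fractions in $t$ gives, with $x=x_k$ and $q=q_k$,
\begin{align*}
 L_l(1/q)&=\frac{x(x|\ba)^l-\ov{x}(\ov{x}|\ba)^l}{x-\ov{x}}\,;&
 L_l((1+t)/q)&=\frac{x^{1/2}(x|\ba)^l-\ov{x}^{1/2}(\ov{x}|\ba)^l}{x^{1/2}-\ov{x}^{1/2}}\,;\\
 L_l(t/q)&=\frac{(x|\ba)^l-(\ov{x}|\ba)^l}{x-\ov{x}}\,;&
 L_l((1-t^2)/q)&=(x|\ba)^l+(\ov{x}|\ba)^l-L_l(1)\,.
\end{align*}
In the case $eo$ we replace $L_l(1)$ by $\delta_{l0}$. For $i<n$ this changes nothing,
because setting $t=0$ in (\ref{eqn-pf}) gives $\sum_kM_{ik}=0$. For $i=n$ it produces the
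exceptional entries in the definition. Subtracting $\delta_{l_j0}$ from the entries of
$D^+_\lambda$ multiplies it by $\eta_\lambda$.

Taking determinants, we obtain in each case the numerator of the character divided by its
denominator, the latter in the product form given by (\ref{eqn-numA})--(\ref{eqn-numD}) with
$\lambda=0$.
\qed

\section{Closing remarks}\label{sec-remarks}

The proof accounts for the less obvious features of Theorem~\ref{thm-main}. The factor $x_i$
in (\ref{eqn-link}) is a factorial factor with parameter zero, so each reduction of the rank
places a zero in front of the parameter sequence. This is the source of both the shift by
$-n$ in the subscripts and the convention $a_m=0$ for $m\leq0$. The covering condition and
the multiplicity $2^{\zeta(T)}$ both come from the factor $(x_n|\ba)^c+(\ov{x}_n|\ba)^c$ in
(\ref{eqn-D}). Its two terms are the two permitted fillings of the foot when $c>0$, and they
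add up to $2$ when $c=0$.

Weyl's denominator formulae were not assumed: they are the cases $\lambda=0$ of
(\ref{eqn-numA})--(\ref{eqn-numD}). We also obtain slightly more than
Theorem~\ref{thm-main} in the symplectic case, since (\ref{eqn-numC}) allows $a_0=b$ to be
arbitrary. As $C_\lambda(\x|\ba;b)=D^-_{\lambda+(1^n)}(\x|b,\ba)$, this yields a second
formula for the difference characters,
\[
   o'_{\lambda+(1^n)}(\x,\ovx|b,\ba)=\prod_{i=1}^n(x_i-\ov{x}_i)\ S^{sp}_\lambda(\x|\ba;b)\,,
\]
in which the sum over tableaux carries no signs.

\begin{thebibliography}{99}

\bibitem{BL89} L.C. Biedenharn and J.D. Louck, A new class of symmetric polynomials defined
in terms of tableaux, {\em Adv. in Appl. Math.} {\bf 10} (1989), 396--438.

\bibitem{BZ19} E. Bisi and N. Zygouras, Transition between characters of classical groups,
decomposition of Gelfand-Tsetlin patterns and last passage percolation, arXiv:1905.09756.

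\bibitem{FK18} A.M. Foley and R.C. King, Factorial characters of the classical Lie groups,
{\em European J. Combin.} {\bf 70} (2018), 325--353.

\bibitem{Gol23} M. Goltsblat, Ninth variation of classical group characters of type A--D and
Littlewood identities, {\em Electron. J. Combin.} {\bf 30}(4) (2023), P4.9.

\bibitem{GG94} I. Goulden and C. Greene, A new tableau representation for supersymmetric
Schur functions, {\em J. Algebra} {\bf 170} (1994), 687--703.

\bibitem{HK16} A.M. Hamel and R.C. King, Factorial characters of some classical Lie groups,
arXiv:1607.06982.

\bibitem{HK17} A.M. Hamel and R.C. King, Factorial characters of the classical Lie groups and
their combinatorial realisations, arXiv:1710.00638 (October 2017).

\bibitem{Kin76} R.C. King, Weight multiplicities for the classical groups, in {\em Group
Theoretical Methods in Physics}, Lecture Notes in Physics {\bf 50}, Springer, 1976, 490--499.

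\bibitem{KElS83} R.C. King and N.G.I. El-Sharkaway, Standard Young tableaux and weight
multiplicities of the classical Lie groups, {\em J. Phys. A} {\bf 16} (1983), 3153--3177.

\bibitem{Mac92} I.G. Macdonald, Schur functions: theme and variations, {\em S\'em. Lothar.
Combin.} {\bf 28} (1992), 5--39.

\bibitem{Mac95} I.G. Macdonald, {\em Symmetric Functions and Hall Polynomials}, 2nd ed.,
Clarendon Press, Oxford, 1995.

\bibitem{OO96} A. Okounkov and G. Olshanski, Shifted Schur functions, arXiv:q-alg/9605042.

\bibitem{Pro94} R.A. Proctor, Young tableaux, Gelfand patterns, and branching rules for
classical groups, {\em J. Algebra} {\bf 164} (1994), 299--360.

\bibitem{RS23} C.S. Rajan and S. Shrivastava, Relative Weyl character formula, relative Pieri
formulas and branching rules for classical groups, arXiv:2310.00323.

\bibitem{Sun90} S. Sundaram, Orthogonal tableaux and an insertion algorithm for $SO(2n+1)$,
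{\em J. Combin. Theory Ser. A} {\bf 53} (1990), 239--256.

\bibitem{Zhe73} D.P. \v{Z}elobenko, {\em Compact Lie Groups and their Representations},
American Mathematical Society, Providence, 1973.

\end{thebibliography}
\end{document}
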